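\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\title{A Geometric Sum and Heights in Extensions of $\mathbb{Q}^{tr}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Pottmeyer proved that a nonzero element of sufficiently small height in a finite extension of the totally real numbers has all its conjugates on the unit circle. His proof rests on a height bound of Garza. We give a direct proof of half a page, over any number field and with an explicit constant. It consists in estimating the height of one geometric sum, from below by its terms and from above by its closed form.
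\end{abstract}

\maketitle

\section{Introduction}

All fields in this note are subfields of the field $\Qbar\subseteq\mathbb{C}$ of algebraic numbers, and a bar over a number denotes complex conjugation. We write $h$ for the absolute logarithmic Weil height, as in \cite{BG}, Chapter 1. To a number field $K$ we attach the field
$$K^{tr}=\{\alpha\in\Qbar \mid \sigma(\alpha)\in\mathbb{R} \text{ for all } \sigma\in\Gal(\Qbar/K)\}.$$
By a result of Schinzel \cite{Sch73}, the height is bounded away from zero on the elements of $\Q^{tr}(i)^*$ off the unit circle. Our purpose is to give a simple proof of the following generalization, which is due to Pottmeyer.

\begin{theorem}[\cite{Po16}, Theorem 1]\label{main}
For every number field $K$ and every finite extension $F/K^{tr}$ there is an effective constant $c_F>0$ with the following property. If $\alpha\in F^*$ and $|\sigma(\alpha)|\neq1$ for some $\sigma\in\Gal(\Qbar/K)$, then $h(\alpha)\geq c_F$.
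\end{theorem}

If $F=K^{tr}(\theta)$, our proof gives
\begin{equation}\label{constant}
c_F=\frac{\log(5/4)}{2(5^D+1)},\qquad\text{where } D=[K:\Q]\,[\Q(\theta):\Q]^2 .
\end{equation}

A field is said to have the Bogomolov property \cite{BZ01} if the positive values of $h$ on it do not accumulate at $0$. Pottmeyer deduced from Theorem \ref{main} that $F$ has this property exactly when $i\notin F$. In this way he found a pseudo algebraically closed field with the Bogomolov property, answering a question of Amoroso, David and Zannier \cite{ADZ14}.

The proof in \cite{Po16} first reduces to a real field $K$ and then treats two cases. If $F$ has a real $K$-embedding, a count of embeddings shows that a fixed proportion of the conjugates of each element of $F$ is real. If not, one applies the first case to $\alpha\overline{\alpha}$ in the real subfield of the normal hull of $F$. The height estimate itself is quoted from Garza \cite{Ga07}, who bounds the height in terms of the proportion of real conjugates. Bilu's equidistribution theorem \cite{Bi97} can be used instead if effectivity is not required.

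The simplest route known to us combines this with H\"ohn's proof \cite{Ho11} of Garza's bound, which follows H\"ohn and Skoruppa \cite{HS93}. There one maximizes $|x|^{1/2-a}|1-x^2|^a/\max(1,|x|)$ on $\mathbb{R}$ and on $\mathbb{C}$, inserts the maxima into the product formula, and chooses $a$ suitably. For algebraic integers, a proof by concavity can be found in \cite{ORS21}, Section 4.

From \cite{Po16} we keep the idea that $\beta=\alpha\overline{\alpha}$ has many real conjugates. We obtain this from a single identity, which needs no reduction of $K$, no normal hull and no case distinction. We then replace Garza's theorem by an observation on the sum $\beta^{-n}+\dots+\beta^{n}$, which we have not seen used for this purpose. This sum is at least $2n+1$ at every positive conjugate of $\beta$, so its height is large. On the other hand it is a quotient of two binomials in $\beta$, so its height can hardly exceed $\log4$ if $h(\beta)$ is very small. The only facts about heights that enter are the definition and the rules for sums, products and powers.

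The complete proof is in the next section. The constant \eqref{constant} is chosen for simplicity and is in general weaker than the one in \cite{Po16}. In the last section, which is not needed for Theorem \ref{main}, we apply the same argument to a product instead of a sum. This gives a constant that decreases only polynomially in $D$, and it improves the bound of \cite{Po16} for the pseudo algebraically closed field mentioned above.

\section{Proof of Theorem \ref{main}}

If $a(x-\gamma_1)\cdots(x-\gamma_d)$, with $a\geq 1$, is the minimal polynomial of $\gamma$ over $\mathbb{Z}$, then
\begin{equation}\label{def}
h(\gamma)=\frac1d\Big(\log a+\sum_{j=1}^d\log\max(1,|\gamma_j|)\Big).
\end{equation}
In particular, conjugate numbers have the same height. For $x,y\in\Qbar^*$ and $k\in\mathbb{Z}$ we have the usual rules (\cite{BG}, Section 1.5)
\begin{equation}\label{rules}
h(x^k)=|k|h(x),\qquad h(xy)\leq h(x)+h(y),\qquad h(x\pm y)\leq h(x)+h(y)+\log2 .
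\end{equation}

\begin{lemma}\label{large}
Let $L$ be a number field. If all $L$-conjugates of $\gamma\in\Qbar$ have absolute value at least $N\geq1$, then $h(\gamma)\geq(\log N)/[L:\Q]$.
\end{lemma}

\begin{proof}
There are $[L(\gamma):L]\geq d/[L:\Q]$ such conjugates, and each contributes at least $\log N$ to the sum in \eqref{def}. All other terms are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $F=K^{tr}(\theta)$ and $\alpha=f(\theta)$ with $f\in K^{tr}[x]$, and let $D$ be as in \eqref{constant}. By definition, $K^{tr}$ is contained in $\mathbb{R}$ and stable under $\Gal(\Qbar/K)$. Replacing $\alpha$, $\theta$ and $f$ by their images under $\sigma$ changes neither $h(\alpha)$ nor $D$, so we may assume $|\alpha|\neq1$. Put
$$\beta=\alpha\overline{\alpha}=f(\theta)f(\overline{\theta})\qquad\text{and}\qquad L=K(\theta,\overline{\theta}).$$
Then $\beta\neq1$, $h(\beta)\leq2h(\alpha)$ and $[L:\Q]\leq D$. Every $\tau\in\Gal(\Qbar/L)$ fixes $\theta$ and $\overline{\theta}$ and maps $f$ to a real polynomial $f^\tau$. Hence
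\begin{equation}\label{positive}
\tau(\beta)=f^\tau(\theta)\,f^\tau(\overline{\theta})=|\tau(\alpha)|^2>0 .
\end{equation}

Now define $n$ by $2n+1=5^D$, and let
$$\gamma=\sum_{k=-n}^{n}\beta^k=\frac{\beta^{n+1}-\beta^{-n}}{\beta-1}.$$
Since $t+t^{-1}\geq2$ for $t>0$, it follows from \eqref{positive} that every $L$-conjugate of the sum is at least $2n+1=5^D$. We apply Lemma \ref{large} to the sum and the rules \eqref{rules} to the quotient, and find
$$\log5\;\leq\; h(\gamma)\;\leq\;(2n+2)h(\beta)+2\log2\;\leq\;2(5^D+1)h(\alpha)+\log4 .$$
Thus $h(\alpha)\geq c_F$, with $c_F$ as in \eqref{constant}.
\end{proof}

\section{Applications}

Better constants come from a different choice of $\gamma$. We take a quotient of Vandermonde determinants. Such determinants are a classical source of auxiliary polynomials in height estimates; see \cite{Do79} and the survey \cite{Am98}. We claim no novelty for the order of magnitude below. A related estimate, which also involves the degree of $\beta$, is due to Dubickas \cite{Du95} (see \cite{ORS21}, Section 5).

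\begin{proposition}\label{poly}
Let $D\geq1$ and $m\geq2$ be integers, and let $L$ be a number field of degree at most $D$. If all $L$-conjugates of $\beta\in\Qbar\setminus\{1\}$ are real and positive, then
\begin{equation}\label{better}
h(\beta)\geq\frac{3}{2m(m+1)}\Big(\frac{m\log2}{D}-2\log m\Big).
\end{equation}
In particular, $h(\beta)\geq 1/(55D^2\lceil\log_2(2D)\rceil)$.
\end{proposition}

\begin{proof}
The length of a polynomial is the sum of the absolute values of its coefficients. If $A,B\in\mathbb{Z}[x]$ have degree at most $r$ and length at most $\ell$, and $B(\beta)\neq0$, then
\begin{equation}\label{quotient}
h\big(A(\beta)/B(\beta)\big)\leq r\,h(\beta)+\log\ell .
\end{equation}
Indeed, the left side is the height of the projective point $(A(\beta):B(\beta))$. Both coordinates are bounded by $\max(1,|\beta|_v)^r$ at a finite place $v$, and by $\ell$ times this quantity at an infinite place.

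The polynomial $P(x)=\prod_{0\leq j<k<m}(x^{k-j}-1)$ has degree $e=(m^3-m)/6$ and does not vanish at $\beta$. Up to a power of $x$ it equals $\det(x^{jk})_{0\leq j,k<m}$, so its length is at most $m!\leq m^{m-1}$. Let
$$\gamma=\prod_{0\leq j<k<m}\big(\beta^{k-j}+2+\beta^{j-k}\big)=\frac{P(\beta^2)^2}{\beta^{e}P(\beta)^2}.$$
Every $L$-conjugate of each factor of the product is at least $4$. So Lemma \ref{large} and \eqref{quotient} give
$$\frac{m(m-1)\log2}{D}\;\leq\; h(\gamma)\;\leq\;4e\,h(\beta)+2(m-1)\log m ,$$
and division by $m-1$ leads to \eqref{better}.

Finally, take $s=\lceil\log_2(2D)\rceil$ and $m=10Ds$. Then $m\leq5s\cdot2^s\leq16^s$, so the bracket in \eqref{better} is at least $2s\log2$. As $m(m+1)\leq110D^2s^2$ and $3\log 2>2$, the last claim follows.
\end{proof}

By \eqref{positive} the proposition applies to $\beta=\alpha\overline{\alpha}$. Hence Theorem \ref{main} also holds with
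$$c_F=\frac{1}{110\,D^2\lceil\log_2(2D)\rceil},$$
where $D$ is as in \eqref{constant}. For a specific field $F$ one can often use a smaller field $L$.

\begin{example}
Let $M=\Q(\theta)$ be the splitting field of $x^5+x^3+1$ over $\Q$, and let $F=\Q^{tr}(\theta)$. According to \cite{Po16}, Example 2 and Lemma 2, we have $\Gal(M/\Q)\cong S_5$, the field $F$ is pseudo algebraically closed, and every $\alpha\in F^*\setminus\{\pm1\}$ has a conjugate off the unit circle. The bound given there for these elements is $h(\alpha)>1/2000000$.

The polynomial has exactly one real root, so complex conjugation acts on the roots as one of the $15$ double transpositions. The fixed field $L\subseteq M$ of its centralizer therefore has degree $15$. As before we may assume that $\alpha=f(\theta)$, with $f\in\Q^{tr}[x]$, satisfies $|\alpha|\neq1$. For every $\tau\in\Gal(\Qbar/L)$ we have $\tau(\overline{\theta})=\overline{\tau(\theta)}$, and so $\tau(\alpha\overline{\alpha})=|f^\tau(\tau(\theta))|^2>0$. Now \eqref{better} with $D=15$ and $m=500$ yields
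$$h(\alpha)\geq\frac12h(\alpha\overline{\alpha})>\frac{1}{32000}\qquad\text{for all }\alpha\in F^*\setminus\{\pm1\}.$$
\end{example}

\end{document}
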